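# A short proof that plane graphs are well-quasi-ordered by embedded minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lunel and Maria proved that graphs embedded in the plane are well-quasi-ordered by embedded minors. We give a short proof of the full theorem. It needs no linked, bond or disc decompositions and no well-quasi-ordering theorem for trees. These are replaced by one extremal argument about sets that cannot be split into two sets with smaller boundary.

## 1. Introduction

A *plane graph* is a finite graph embedded in $\mathbb R^2$. It may have loops and parallel edges, and it may be disconnected or empty. Two plane graphs are *equivalent* if they are ambient isotopic. Thus the orientation, the unbounded face and the nesting of components all matter.

Write $H\preceq G$, and call $H$ an *embedded minor* of $G$, if a plane graph equivalent to $H$ can be obtained from $G$ by deleting vertices and edges and contracting non-loop edges in the plane.

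A sequence $q_1,q_2,\dots$ in a quasi-order is *bad* if there are no $i<j$ with $q_i\le q_j$. A set is *well-quasi-ordered* (wqo) if it contains no infinite bad sequence.

**Theorem 1** (Lunel and Maria [8]). *Plane graphs are well-quasi-ordered by $\preceq$.*

The version for the sphere follows by choosing a point at infinity.

### Previous work

Kruskal [7] settled the case of plane trees, and Robertson and Seymour [13] that of abstract planar graphs. The embedded question was raised by Dehornoy [3] and has applications in knot theory [1, 9]. Medina, Mohar and Salazar [9] proposed attacking it through immersions of medial digraphs. As explained in [8], the arguments in [1] and [9] are incomplete.

The only full proof I know of is that of Lunel and Maria. They construct carving decompositions that are both linked, as in Geelen, Gerards and Whittle [5], and bond, as in Seymour and Thomas [17]. From these they build linked decompositions in which every cut bounds a disc. They then apply the "lemma on trees" of [5, 13]. The grid theorem handles unbounded width.

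In related work, Cavallaro, Kawarabayashi and Kreutzer [2] well-quasi-order Eulerian digraphs of bounded carving width, with vertex labels and with the edges ordered at each vertex. They also build on linked decompositions.

### What is new

The contribution is the proof, which makes two simplifications.

1. **No decomposition is constructed.** The proof of Theorem 5 takes about half a page and replaces both the existence theorem for linked decompositions and the lemma on trees. Its statement is essentially a special case of [2], but nothing from [2] is used.
2. **The well-quasi-ordering argument involves no topology.** Our immersions keep track of half-edges, so they preserve rotation systems automatically. Cuts need not bound discs, which removes the main technical construction of [8].

The other ideas are known. The medial digraph is used as in [8, 9], and minimal bad sequences are due to Nash-Williams [11]. Robust sets and their uncrossing (Lemma 4) go back to Robertson and Seymour [15] and were developed by Korhonen [6], who calls them well-linked. Lemma 7 consists of standard grid arguments. All of these lemmas are proved below.

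### Results assumed

Besides Menger's theorem and the Jordan–Schoenflies theorem, we use three classical facts.

**(G) The grid theorem** [14; 4, Chapter 12]. For every $N$ there is $t\ge 1$ such that every graph with no $N\times N$ grid minor has tree-width less than $t$. We need only the usual separator consequence [12]. If the vertices of such a graph have nonnegative weights of total $s$, then one can delete at most $t$ vertices so that each remaining component has weight at most $s/2$.

**(W) Whitney's theorem** [4, Chapter 4]. A subdivision of a 3-connected planar graph has a unique embedding in the sphere, up to homeomorphism. This applies to the $N\times N$ grid for $N\ge3$.

**(T) Plane topology** [10, 16]. The rotation system of a connected graph on the oriented sphere determines the embedding up to orientation-preserving homeomorphism. Orientation-preserving homeomorphisms of the plane are isotopic to the identity. Any two orientation-preserving embeddings of a closed disc in a connected open set $U\subseteq\mathbb R^2$ are related by an isotopy with compact support in $U$.

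We also use the elementary facts that finite unions and products of wqo sets are wqo, and that every infinite sequence in a wqo set has an infinite nondecreasing subsequence.

**Lemma 2** (minimal bad sequences). *Suppose a quasi-order is not wqo, and each element $q$ has a size $|q|\in\mathbb N$. Then there is a bad sequence $(q_n)$ such that the set*
$$\{q:\ q\le q_n\text{ and }|q|<|q_n|\text{ for some }n\}$$
*is wqo.*

*Proof.* Choose each $q_n$ in turn, of least size subject to $q_1,\dots,q_n$ beginning a bad sequence. Suppose $r_1,r_2,\dots$ is a bad sequence in the displayed set, with $r_i$ witnessed by $q_{n(i)}$. After dropping initial terms, we may assume that $n(1)$ is the least of the $n(i)$. Then $q_1,\dots,q_{n(1)-1},r_1,r_2,\dots$ is bad, contrary to the choice of $q_{n(1)}$. ∎

## 2. Networks

Fix a wqo set $Q$ of labels. A *network* consists of a finite nonempty set of *darts*, each with a label in $Q$, a partition of the darts into pairs called *nodes*, and a permutation $\sigma$ of the darts.

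We view a network as a digraph on its nodes. For each dart $a$ there is one arc, which *starts at* $a$ and *ends at* $\sigma(a)$. Every node thus has in-degree and out-degree two.

For a set $X$ of nodes, let $\partial X$ be the set of arcs with exactly one end in $X$. The *order* of $X$ is $d(X)=|\partial X|$. Exactly half of these arcs leave $X$. A *piece* is a nonempty set of nodes in a specified network. A whole network is a piece of order $0$.

A *model* of a piece $X$ in a piece $X'$, possibly of another network, consists of:

- an injection $\varphi$ from the darts of $X$ to the darts of $X'$ that takes nodes to nodes and gives each dart an image with a greater or equal label;
- pairwise arc-disjoint directed trails $T_c$, one for each arc $c$ with an end in $X$, all of whose inner nodes lie in $X'$.

If $c$ starts at a dart $a$ of $X$, then $T_c$ must start at $\varphi(a)$. If $c$ starts outside $X$, then $T_c$ must start outside $X'$. The same is required with "ends" in place of "starts".

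Write $X\le X'$ if $d(X)=d(X')$ and there is such a model. For $c\in\partial X$, the trail $T_c$ contains exactly one arc of $\partial X'$, so the model induces a bijection $\partial X\to\partial X'$. Models compose by replacing each arc of a trail with its own trail, and the boundary bijections compose accordingly. Hence $\le$ is a quasi-order.

**Lemma 3.**

*(a) The pieces with one node are wqo.*

*(b) Let $\mathcal A$ be a wqo set of pieces and let $r\ge1$. The pieces that can be partitioned into at most $r$ members of $\mathcal A$ are wqo.*

*(c) Let $Y\subseteq X$ be pieces with $d(Y)=d(X)\le d(Z)$ whenever $Y\subseteq Z\subseteq X$. Then $Y\le X$.*

*Proof.* (a) There are finitely many patterns of loops at a node, and $Q^2$ is wqo.

(b) By induction it suffices to consider a sequence $X_n=A_n\sqcup B_n$ with $A_n,B_n\in\mathcal A$. Pass to a subsequence with $A_1\le A_2\le\cdots$ and $B_1\le B_2\le\cdots$. Fix a model of each term in the next, and compose these to get models for all $i<j$. The boundary bijections identify every $\partial A_n$ with $\partial A_1$ and every $\partial B_n$ with $\partial B_1$.

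An arc between $A_n$ and $B_n$ lies in both boundaries, so these arcs define a subset of the finite set $\partial A_1\times\partial B_1$. Choose $i<j$ giving the same subset. Then the bijections $\partial A_i\to\partial A_j$ and $\partial B_i\to\partial B_j$ agree on the arcs between $A_i$ and $B_i$, and map them onto the arcs between $A_j$ and $B_j$. They therefore map the remaining arcs, which form $\partial X_i$, bijectively onto $\partial X_j$.

Each arc between $A_i$ and $B_i$ has a trail in both models, and the last arc of one trail is the first arc of the other. Join the two trails along this arc. The two models share no other arcs, so $X_i\le X_j$.

(c) Let $d(X)=2h$. At least $h$ arcs leave every $Z$ with $Y\subseteq Z\subseteq X$. By Menger's theorem there are $h$ arc-disjoint directed paths from $Y$ to the complement of $X$, with inner nodes in $X\setminus Y$. They use every arc leaving $Y$ and every arc leaving $X$.

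At each node of $X\setminus Y$, equally many unused arcs enter and leave. Take each of the $h$ arcs entering $X$ in turn, and continue from it along unused arcs while in $X\setminus Y$. The trail can neither get stuck nor leave $X$, so it ends with an arc entering $Y$.

These $2h$ paths and trails, together with the identity on the darts and inner arcs of $Y$, form a model of $Y$ in $X$. ∎

## 3. The main argument

A piece $X$ is *robust* if it has no partition $X=A\sqcup B$ with $d(A)<d(X)$ and $d(B)<d(X)$. Every single node is robust.

**Lemma 4.** *Let a piece $X$ be partitioned into robust pieces, called blocks.*

*(a) $X$ can be partitioned into at most $2^{d(X)}$ robust unions of blocks, each of order at most $d(X)$.*

*(b) If $W$ is a block and $W\subseteq Z\subseteq X$, then some robust union of blocks contains $W$ and has order at most $d(Z)$.*

*Proof.* Counting arcs shows that both $d(Z\cup P)+d(P\cap Z)$ and $d(Z\setminus P)+d(P\setminus Z)$ are at most $d(Z)+d(P)$. So for all node sets $P$ and $Z$,
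$$
\begin{aligned}
d(P\cap Z)\ge d(P)&\ \Longrightarrow\ d(Z\cup P)\le d(Z),\\
d(P\setminus Z)\ge d(P)&\ \Longrightarrow\ d(Z\setminus P)\le d(Z).
\end{aligned}\tag{1}
$$
If $P$ is robust, at least one of the two hypotheses holds.

(a) Use induction on $d(X)$. If $X$ is robust, we are done. Otherwise write $X=A\sqcup B$ with both parts of order less than $d(X)$.

Let $P$ be a block meeting both parts. By robustness and symmetry we may assume $d(P\cap A)\ge d(P)$. Since $P\cap A=P\setminus B$, (1) shows that moving all of $P$ into $A$ increases neither $d(A)$ nor $d(B)$. After treating every block in this way, $A$ and $B$ are unions of blocks, still of order less than $d(X)$. In particular neither equals $X$, so both are nonempty. Apply induction to each.

(b) By (1), each block other than $W$ can be added to $Z$ or removed from $Z$ without increasing $d(Z)$. So we may assume that $Z$ is a union of blocks. Apply (a) to $Z$ and take the part containing $W$. ∎

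**Theorem 5.** *Let $\mathcal N$ be a set of networks in which every robust piece has order at most $k$. Then $\mathcal N$ is wqo.*

*Proof.* All pieces below belong to networks in $\mathcal N$. A *scheme* consists of:

- a bad sequence $X_1,X_2,\dots$ of pieces of order at most $2k$;
- a partition of each $X_n$ into robust *blocks*, such that the set of all blocks, over all $n$, is wqo.

A *cluster* of a scheme is a robust union of two or more blocks of the same $X_n$.

Suppose $\mathcal N$ contains a bad sequence. Partitioning its networks into single nodes gives a scheme, by Lemma 3(a). Every scheme has a cluster. Otherwise each $X_n$ would have at most $2^{2k}$ blocks by Lemma 4(a), and Lemma 3(b) would contradict badness.

Call the least order of a cluster the *level* of the scheme. Levels are at most $k$, so there is a largest level $m$ attained by any scheme.

> **Claim.** In every scheme of level $m$, the set of clusters of order $m$ is not wqo.

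Suppose it were. In each $X_n$, repeatedly merge the blocks of a cluster of order $m$ into one block, until no such cluster remains. Each new block is an old block or an old cluster of order $m$, so the result is again a scheme. Its clusters are old clusters, and none has order $m$. Its level therefore exceeds $m$, which is impossible. This proves the claim.

Now fix a scheme of level $m$. Apply Lemma 2 to its clusters of order $m$, with size the number of nodes. This gives a bad sequence $Y_1,Y_2,\dots$ of clusters, and we keep each with its partition into blocks. Let $\mathcal S$ be the set of clusters of order $m$ formed from at least two, but not all, of the blocks of some $Y_n$.

We show that $\mathcal S$ is wqo. Let $W\in\mathcal S$ come from $Y_n$, and let $W\subseteq Z\subseteq Y_n$. Apply Lemma 4(b) to the partition of $Y_n$ into $W$ and the remaining blocks. It gives a cluster of order at most $d(Z)$, so $d(Z)\ge m$. Hence $W\le Y_n$ by Lemma 3(c). As $W$ has fewer nodes than $Y_n$, the conclusion of Lemma 2 shows that $\mathcal S$ is wqo.

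Finally, remove one block from each $Y_n$. This leaves a piece $Y_n'$ of order at most $m+k\le2k$. Since the blocks are wqo and $(Y_n)$ is bad, Lemma 3(b) shows that the pieces $Y_n'$ are not wqo.

A bad sequence of these pieces, with their blocks, is a scheme. Its clusters are clusters of the fixed scheme, so its level is at least $m$, and hence exactly $m$. But its clusters of order $m$ all lie in the wqo set $\mathcal S$. This contradicts the claim. ∎

## 4. Medial networks

In this section labels play no role. Let $G$ be a connected plane graph with at least one edge. Its *medial network* $M(G)$ has the half-edges of $G$ as darts and the edges of $G$ as nodes. The permutation $\sigma$ is the rotation system, which sends each dart to the next one counterclockwise around its vertex.

The arcs of $M(G)$ are thus the corners between consecutive half-edges. The digraph $M(G)$ is connected. It has a plane drawing with each node at the midpoint of its edge and each arc following its corner. In this drawing, the edges at any one vertex of $G$ are nodes on a common face.

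**Lemma 6.** *Let $H$ and $G$ be connected plane graphs, each with an edge, and let $\varphi$ be the dart map of a model of $M(H)$ in $M(G)$. The edges of $G$ outside the image of $\varphi$ can be deleted or contracted, never contracting a loop, so that the result $G'$ is connected and $\varphi$ is an isomorphism of rotation systems from $H$ to $G'$.*

*Proof.* Every dart in the image of $\varphi$ is the start of one trail and the end of one trail. So all arcs at image nodes are used, and no trail has an image node as an inner node.

First we make the trails cover all arcs. The unused arcs are balanced at every node, so they decompose into closed trails. If there are any, then by connectivity one of these closed trails meets some $T_c$, necessarily at an inner node. Splice it into $T_c$, and repeat.

Now use induction on the number of edges outside the image. If there are none, every trail is a single arc, so $\varphi$ commutes with the rotations and we are done.

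Otherwise let $e$ be such an edge. The trails pass through the node $e$ twice, in one of two ways:

- **(D)** each passage leaves by the dart at which it arrived;
- **(C)** each passage leaves by the other dart of $e$.

To find the successor of a dart in $G-e$, one follows arcs of $M(G)$, passing through $e$ by rule (D), until a dart outside $e$ is reached. If $e$ is not a loop, rule (C) gives the successor in $G/e$ in the same way. So short-cutting the trails at $e$ gives a model in $M(G-e)$ in case (D), and in $M(G/e)$ in case (C). Induction then applies, provided that $e$ is not a bridge in case (D) and not a loop in case (C).

To exclude these two possibilities, we colour the corners of $G$ with two colours.

- If $e$ is a bridge in case (D), colour each corner by the component of $G-e$ containing its vertex.
- If $e$ is a loop in case (C), colour each corner by the side of $e$ on which it lies.

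In either case both colours occur, the arcs at any node other than $e$ share a colour, and both passages through $e$ preserve colour. Each trail is therefore monochromatic. Since $M(H)$ is connected, all trails have the same colour. This is impossible, because they cover all arcs. ∎

**Lemma 7.** *For every plane graph $H$ there is $k$ with the following property. If $G$ is a connected plane graph with an edge and $H\not\preceq G$, then every robust piece of $M(G)$ has order at most $k$.*

*Proof.* Let $\Gamma_r$ be the grid on $\{1,\dots,r\}^2$ with its standard drawing.

*Step 1: $G$ has no $n\times n$ grid minor, for some $n$ depending only on $H$.*

Expand each vertex of $H$ of degree greater than three into a small tree, obtaining a plane graph of maximum degree at most three that contracts to $H$. Up to isotopy, this graph can be drawn with horizontal and vertical segments having rational endpoints. To do so, make the edges axis-parallel near the vertices and approximate the rest by fine staircases. After scaling and translating, a subdivision of it is a subgraph of some $\Gamma_r$ with $r\ge2$. Thus $H\preceq\Gamma_r$.

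Put $n=2r$, and suppose $G$ has an $n\times n$ grid minor. Performing the deletions and contractions in the plane gives a drawing of that grid, which by (W) is standard on the sphere. Two opposite $r\times r$ corner subgrids span disjoint discs, and one of these discs avoids the point at infinity. That subgrid is equivalent to $\Gamma_r$ or to its mirror image, which is again $\Gamma_r$. So $H\preceq\Gamma_r\preceq G$, a contradiction.

*Step 2: the underlying graph of $M(G)$ has no $(4n+2)\times(4n+2)$ grid minor.*

Suppose it has one. The branch set of a grid point $p$ is the edge set of a connected subgraph $G_p$ of $G$, and $G_p$ meets $G_q$ whenever $p$ and $q$ are adjacent.

Conversely, suppose $G_p$ meets $G_q$. Then the two branch sets have nodes on a common face of $M(G)$, so the grid remains planar when the edge $pq$ is added. By (W), if $p$ and $q$ are not on the border of the grid, then $\|p-q\|_\infty\le1$.

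For $1\le i,j\le n$, let $K_{ij}$ be the union of the $G_p$ over the point $p=(4i,4j)$ and its four neighbours. The $K_{ij}$ are connected and pairwise disjoint. The subgraphs $G_{(4i+2,4j)}$ for $i<n$ and $G_{(4i,4j+2)}$ for $j<n$ are also pairwise disjoint, and each meets exactly the two $K$'s between which it lies. This gives an $n\times n$ grid minor of $G$, contrary to Step 1.

*Step 3: robust pieces have bounded order.*

Take $t$ from (G) for $N=4n+2$, and put $k=12t$. Let $X$ be a piece of order $s>12t$. Give each node of $X$ weight equal to the number of arcs of $\partial X$ at it, and give all other nodes weight $0$.

By (G) there is a set $S$ of at most $t$ nodes such that each component of $M(G)-S$ has weight at most $s/2$. Each node of $S$ has weight at most $4<s/2$. Sort these components and single nodes into two classes, each of weight at most $2s/3$. For the first class, take one item of weight at least $s/3$ if there is one, and otherwise add items until the weight reaches $s/3$.

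Every arc between the classes has an end in $S$, so there are at most $4t$ such arcs. The classes therefore split $X$ into two sets of order at most $2s/3+4t<s$. So $X$ is not robust. ∎

## 5. Proof of Theorem 1

Suppose the theorem is false. Apply Lemma 2, with size the number of vertices plus edges. We obtain a bad sequence $G_0,G_1,\dots$ of plane graphs such that the set $R$ of all their proper subgraphs is wqo. No $G_n$ is empty, since the sequence is bad.

For $n\ge1$, choose a component $C_n$ of $G_n$ incident with the unbounded face of $G_n$. For each face $f$ of $C_n$, let $G_n[f]\in R$ be the part of $G_n$ lying in $f$.

This part lies in the interior of a closed disc $\Delta_f\subset f$. Indeed, a bounded face of $C_n$ is an open disc. The unbounded face becomes one when cut along a curve from $C_n$ to infinity that avoids the rest of $G_n$. By (T), it follows that:

> **(†)** $G_n$ is determined up to equivalence by the rotation system of $C_n$, the choice of its unbounded face, and the equivalence class of $G_n[f]$ for each face $f$.

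Suppose infinitely many $C_n$ have no edge. Choose $i<j$ among these with $G_i-C_i\preceq G_j-C_j$. Performing the operations inside the disc gives $G_i\preceq G_j$, a contradiction. So, after discarding finitely many indices $n\ge1$, we may assume that every $C_n$ has an edge.

Let $Q=R\times\{\text{bounded},\text{unbounded}\}$, with the second factor ordered by equality. This set is wqo. If a dart of $C_n$ has the face $f$ on its left, label it by $G_n[f]$ and by whether $f$ is bounded.

Since $G_0\not\preceq C_n$ for all $n\ge1$, Lemma 7 and Theorem 5 give $i<j$ and a model of $M(C_i)$ in $M(C_j)$. Let $\varphi$ be its dart map.

Apply the operations of Lemma 6 to $C_j$ inside $G_j$, away from the discs. They turn $C_j$ into a connected plane graph $C'$ whose rotation system, and hence whose faces, $\varphi$ identifies with those of $C_i$. Deletions merge faces and contractions preserve them. So whatever lay in the face on the left of a surviving dart still lies in the face on its left.

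For each face $f$ of $C_i$, choose a dart $a$ with $f$ on its left, and let $f^*$ be the face of $C_j$ on the left of $\varphi(a)$. Then:

- The disc $\Delta_{f^*}$ now lies in the face of $C'$ corresponding to $f$. In particular, the faces $f^*$ are distinct.
- If $f$ is unbounded, the labels show that $f^*$ is unbounded. Hence so is the face of $C'$ corresponding to $f$.
- The labels also give $G_i[f]\preceq G_j[f^*]$.

Reduce the contents of each disc $\Delta_{f^*}$ to a plane graph equivalent to $G_i[f]$, and delete the contents of all other discs. By (†), the result is equivalent to $G_i$. Thus $G_i\preceq G_j$, contradicting badness. ∎
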